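\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\Ty}{\mathsf{Ty}}
\newcommand{\Tm}{\mathsf{Tm}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\code}{\mathsf{c}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\Bool}{\mathsf{Bool}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\false}{\mathsf{false}}
\newcommand{\ite}{\mathsf{ite}}
\newcommand{\lam}{\mathsf{lam}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\suc}{\mathsf{suc}}
\newcommand{\R}{\mathsf{R}}
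\newcommand{\Sy}{\mathsf{S}}
\newcommand{\mkpi}{\mathsf{mk}{\forall}{\Pi}}
\newcommand{\unspan}{\mathsf{unspan}}
\newcommand{\Std}{\mathsf{Std}}
\newcommand{\ext}{\mathbin{\triangleright}}
\newcommand{\at}{\mathbin{@}}
\newcommand{\up}{{\uparrow}}
\newcommand{\bu}{^{\bullet}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\wt}{\widetilde}

\title{Canonicity for Internal Parametricity, by Slicing Cubes into Spans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Altenkirch, Chamoun, Kaposi and Shulman defined a type theory with span-based
internal parametricity, in a global and a local version, and showed that in
both versions every closed boolean is true or false. We give a simpler proof.
It uses one logical predicate, indexed by cubes, on which the parametricity
operator acts by shifting the dimension. The rules for function types and for
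the universe both follow from one lemma, which describes the cubes over a
$(1+n)$-cube as a span. By letting the cubes carry an environment, we make the
same construction apply to the local theory. The proof needs no separate
presheaf model of the theory, no gluing theorem for arbitrary target models,
and no translation between the two syntaxes.
\end{abstract}

\section{Introduction}

A polymorphic function has no access to the structure of its type argument,
and for this reason it preserves relations between types \cite{Rey}. For
dependent types this can be proved from the outside, by translating the syntax
\cite{BJP}. A theory with \emph{internal} parametricity makes the principle
available as an operation on terms. One then has to show that the new
operation does not get stuck, and the basic test is canonicity.

Altenkirch, Chamoun, Kaposi and Shulman \cite{ACKS} extend extensional
Martin-L\"of type theory by an operator $\forall$ which sends a type $A$ to
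the apex of a span $A\leftarrow\forall A\to A$. It comes with a degeneracy
$\R$, a symmetry $\Sy$ and two further operations: $\mkpi$ builds an element
of $\forall(\Pi\,A\,B)$ from a morphism of spans, and $\unspan$ builds an
element of $\forall\U$ from a span of types. In the \emph{global} theory
$\forall$ acts on the whole context, and in the \emph{local} theory it leaves
the context alone. Their main theorem is canonicity for both theories. We
reprove it as Theorem~\ref{thm:main}.

\paragraph{The original proof.}
The argument in \cite{ACKS} has five parts. A case analysis on cube maps is
obtained by building a displayed model of the presentation of the cube
category. With it, cubical sets are made into a model of the global theory.
The local and global syntaxes are translated into each other, and the
translations are shown to be inverse. Gluing is extended to weak morphisms
between arbitrary models of the global theory. Finally, a cubical nerve of the
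syntax is constructed by a mutual induction, and gluing is applied to it.
Thus $\mkpi$ and $\unspan$ are each constructed twice, once in cubical sets
and once in the gluing model, and each theory is interpreted in the other.

We keep the idea of gluing along the cubical nerve. The rest can be replaced
by the following three observations.

\paragraph{Shifting the dimension.}
An $n$-cube of a closed type $A$ is a closed term of $\forall^nA$. Our logical
predicate assigns a set of computability witnesses to each cube. An $n$-cube
of $\forall A$ is a $(1+n)$-cube of $A$, and we give it the same witnesses.
This validates all the rules except those for $\mkpi$ and $\unspan$.

\paragraph{Slices are spans.}
At dimension $1+n$, a witness for a function is a \emph{section} of a
presheaf, and a witness for a type is a \emph{presheaf}. Both are indexed by
the cube maps into $1+n$. Up to a permutation of its domain, such a map either
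lands in one of two opposite faces or is the identity on the first coordinate.
The maps of these three kinds form a span. So $\mkpi$ extends a section along
an equivalence of categories, and $\unspan$ extends a presheaf along the same
equivalence. We use this directly in the logical predicate.

\paragraph{Carrying the environment.}
The local theory says that the types over each context $\Gamma$ form a model
of the global theory. We therefore allow our cubes to carry an element $w$ of
a fixed cubical set $W$, and shifting the dimension degenerates $w$. For the
global theory $W$ is a point. For the local theory it is the cubical set of
computable environments for $\Gamma$. One verification of the equations then
serves both theories.

\subsection{Structure of the Paper}

Section~\ref{sec:theories} states the two theories. Section~\ref{sec:cubes}
proves what we need about cubes, and Section~\ref{sec:nerves} constructs the
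nerves. Section~\ref{sec:predicate} defines the logical predicate and derives
canonicity. We use no result of \cite{ACKS}. The only outside fact we rely on
is that a generalised algebraic theory has an initial model \cite{Car}.

\subsection{Related Work}

The theories, the presentation of the cube category and the nerve of a global
model are from \cite{ACKS}, which contains the only earlier proof of
Theorem~\ref{thm:main} that we know. Our Lemma~\ref{lem:normal} is the case of
their case analysis that concerns the first coordinate, with a different
proof. The three cases in our $\mkpi\bu$ and $\unspan\bu$ are those of their
presheaf model. Their paper also obtains results that our route bypasses, in
particular the isomorphism of the syntaxes and the general gluing theorem.

Proof-relevant predicates as a route to canonicity with universes are due in
this form to Coquand \cite{Coq}. Kaposi, Huber and Sattler \cite{KHS} construct
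them along any weak morphism, and Problem~\ref{prob:core} spells out their
construction for presheaves, with the universe of Hofmann and Streicher
\cite{HS}. Predicates indexed by cubes are used for cubical type theory by
Coquand, Huber and Sattler \cite{CHS}. Treating the types over a context as a
model is related to the contextualisations of Bocquet, Kaposi and Sattler
\cite{BKS}.

The cube category is that of Bezem, Coquand and Huber \cite{BCH}. The
behaviour of functions and types over a fresh dimension underlies the
parametric type theories of Bernardy, Coquand and Moulin \cite{BCM} and of
Cavallo and Harper \cite{CH}. Nuyts and Devriese \cite{ND} explain this
behaviour by properties of a functor into a slice category, and
Lemma~\ref{lem:span} is a concrete statement of the same kind. Our
contribution is to apply it directly to the predicate, and to treat the local
theory by varying $W$.

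\subsection{Metalanguage and Notation}

We work in set theory with a cumulative hierarchy of universes. For categories
with families (CwFs) we follow the notation of \cite{ACKS}: $\diamond$ is the
empty context, $\epsilon$ the substitution into it, $\Gamma\ext A$ is context
extension with projections $\p$ and $\q$, and $\sigma\up=(\sigma\circ\p,\q)$.
Contexts and types have universe levels, which $\forall$ preserves, and
$\U_i$ is a type of level $i+1$ classifying the types of level $i$. As in
\cite{ACKS}, the levels are left out of the notation. The predicate on a
context or type of level $i$ takes values in the $i$-th universe of sets.

A \emph{displayed model} over $M$ is a model with a strict morphism to $M$,
described by its fibres. Its components are marked with a bullet. If $M$ is
initial, every displayed model over it has a section.

Restriction in a presheaf is written $x\cdot h$. A \emph{dependent presheaf}
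over $X$ is a presheaf on the category of elements $\int X$. A \emph{section}
of a presheaf is a choice of one element at each object, compatible with
restriction. The letter $k$ ranges over $\{0,1\}$.

\section{The global and local theories}\label{sec:theories}

\begin{definition}[Core model]
A core model is a CwF with the following structure, stable under substitution.
It has $\top$, $\Sigma$ and $\Pi$ types with $\beta$ and $\eta$, where $\Pi$
is given by $\lam:\Tm\,(\Gamma\ext A)\,B\cong\Tm\,\Gamma\,(\Pi\,A\,B):\app$.
It has equality types $\Eq$ with reflection and uniqueness of proofs,
universes $\code:\Ty\,\Gamma\cong\Tm\,\Gamma\,\U:\El$, and $\Bool$ with a
dependent eliminator $\ite$ and its two $\beta$ rules. It is also strictly
democratic: every context $\Theta$ gives a type $\K\,\Theta$ in each context,
with
\[
\Sub\,\Gamma\,\Theta=\Tm\,\Gamma\,(\K\,\Theta),\qquad
\K\,\diamond=\top,\qquad
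\K\,(\Theta\ext A)=\Sigma\,(\K\,\Theta)\,(A[\q]).
\]
Under the first equation, $\sigma\circ\rho$ is $\sigma[\rho]$ and the pairing
of substitutions is that of $\Sigma$.
\end{definition}

\begin{definition}[Global model]\label{def:global}
A global model is a core model with the following structure.
\begin{enumerate}
\item[(G1)] A strict CwF endomorphism $\forall$ which strictly preserves
$\top$, $\Sigma$, $\Eq$, $\Bool$, their term formers, and $\K$. It acts in the
same way on a substitution and on the corresponding term.

\item[(G2)] Natural transformations $k_\Gamma:\forall\Gamma\to\Gamma$,
$\R_\Gamma:\Gamma\to\forall\Gamma$ and
$\Sy_\Gamma:\forall\forall\Gamma\to\forall\forall\Gamma$ with
\begin{gather*}
k_\Gamma\circ\R_\Gamma=\id,\qquad
k_{\forall\Gamma}\circ\Sy_\Gamma=\forall k_\Gamma,\qquad
\Sy_\Gamma\circ\R_{\forall\Gamma}=\forall\R_\Gamma,\qquad
\Sy_\Gamma\circ\Sy_\Gamma=\id,\\
\Sy_{\forall\Gamma}\circ\forall\Sy_\Gamma\circ\Sy_{\forall\Gamma}
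=\forall\Sy_\Gamma\circ\Sy_{\forall\Gamma}\circ\forall\Sy_\Gamma.
\end{gather*}
For a type $A$ over $\Gamma$ we put $k_A=\q[k_{\Gamma\ext A}]$.

\item[(G3)] For $\sigma:\Sub\,\Delta\,(\forall\Gamma)$, the \emph{components}
of a term $f:\Tm\,\Delta\,(\forall(\Pi\,A\,B)[\sigma])$ are
\begin{align*}
f_k&=k_{\Pi AB}[\sigma,f] &&:\Tm\,\Delta\,((\Pi\,A\,B)[k_\Gamma\circ\sigma]),\\
f_*&=(\lam\,(\forall(\app\,\q)))[\sigma,f]
 &&:\Tm\,\Delta\,((\Pi\,(\forall A)\,(\forall B))[\sigma]).
\end{align*}
Terms $t_0,t_1,t_*$ of these types are \emph{compatible} if
$(\app\,t_k)[\p,k_A[\sigma\up]]=k_B[\sigma\up,\app\,t_*]$. There is an
operation $\mkpi$ on compatible triples, stable under substitution, which is
inverse to taking components.

\item[(G4)] A \emph{span} over $\Gamma$ consists of types $A_0,A_1,A_*$ and
terms $t_k:\Tm\,(\Gamma\ext A_*)\,(A_k[\p])$. The span of a term
$u:\Tm\,\Gamma\,((\forall\U)[\epsilon])$ is
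\[
A_k=(\El\,k_\U)[\epsilon,u],\qquad
A_*=(\forall(\El\,\q))[\epsilon,u],\qquad
t_k=k_{\El\,\q}[(\epsilon,u)\up].
\]
There is an operation $\unspan$, stable under substitution, which sends a span
to a term with that span.
\end{enumerate}
\end{definition}

Every context $\Gamma$ of a core model has a \emph{standard model}
$\Std(\Gamma)$, which is again a core model. Its contexts are the types over
$\Gamma$. Its types and terms over $\Theta$ are those over $\Gamma\ext\Theta$,
and its substitutions $\Theta\to\Theta'$ are the terms of $\Theta'[\p]$ over
$\Gamma\ext\Theta$. The empty context is $\top$, extension is $\Sigma$, and
$\K$ is weakening. The other type formers are inherited along
$\Gamma\ext\Sigma\,\Theta\,B\cong\Gamma\ext\Theta\ext B$.

\begin{definition}[Local model]\label{def:local}
A local model is a core model with a structure (G1)--(G4) on each
$\Std(\Gamma)$, which is preserved by the morphism
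$\Std(\Gamma)\to\Std(\Delta)$ induced by any substitution $\Delta\to\Gamma$.
\end{definition}

This is how the local theory is specified in \cite[Section~1]{ACKS}, and their
Figure~3 lists the same data with named variables. There $\forall$,
$\mathsf{ap}$, $\forall\mathsf{d}$ and $\mathsf{apd}$ are the actions of
$\forall$ on the contexts, substitutions, types and terms of $\Std(\Gamma)$.
The groups of equations Core, Const, $\Sigma$, $\Eq$ and $\Bool$ are (G1), and
the group $k,\R,\Sy$ is (G2). The groups $\Pi$ and $\U$ are (G3) and (G4) for
terms over the empty context $\top$ of $\Std(\Gamma)$. The general instances
are recovered by moving the context of the term into $\Gamma$.

The \emph{global syntax} and the \emph{local syntax} are the initial global
and local models.

\section{Cubes and spans}\label{sec:cubes}

\begin{definition}[Cube category]
The category $\square$ is freely generated by an object $0$, an endofunctor
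$\suc$, and natural transformations $k:\mathrm{Id}\to\suc$,
$\R:\suc\to\mathrm{Id}$ and $\Sy:\suc^2\to\suc^2$, subject to
\begin{gather*}
\R\circ k=\id,\qquad \Sy\circ\suc\,k=k,\qquad \suc\,\R\circ\Sy=\R,\qquad
\Sy\circ\Sy=\id,\\
\Sy\circ\suc\,\Sy\circ\Sy=\suc\,\Sy\circ\Sy\circ\suc\,\Sy .
\end{gather*}
Its objects are the natural numbers, with $\suc\,n=1+n$. A \emph{cubical set}
is a presheaf on $\square$.
\end{definition}

\subsection{Normal Forms}

For $j<m$, define an automorphism $s_j$ of $m$ by $s_0=\id$ and
$s_{1+j}=\Sy\circ\suc\,s_j$. It moves coordinate $j$ to the front.

\begin{lemma}[Normal form]\label{lem:normal}
Every $h:m\to1+n$ is equal to exactly one expression of the form $k\circ g$ or
$\suc\,g\circ s_j$.
\end{lemma}
\begin{proof}
Call a map \emph{normal} if it has such an expression. If $h$ is normal, then
so is $\suc\,g\circ h$, by naturality of $k$. So is $\Sy\circ\suc\,h$, because
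\[
\Sy\circ\suc\,(k\circ g)=k\circ\suc\,g,\qquad
\Sy\circ\suc\,(\suc\,g\circ s_j)=\suc^2g\circ s_{1+j}.
\]
We show by induction on an expression for $u$ that $s_j\circ u$ is normal for
all $j$. The case $j=0$ gives existence.
\begin{itemize}
\item For $u=\id$ this is clear. For $u=u'\circ v$, the map $s_j\circ u'$ is
$k\circ g$ or $\suc\,g\circ s_i$. So $s_j\circ u$ is $k\circ g\circ v$ or
$\suc\,g\circ(s_i\circ v)$, and both are normal.
\item For $u=\suc\,v$, we have $s_0\circ u=\suc\,v$ and
$s_{1+j}\circ u=\Sy\circ\suc\,(s_j\circ v)$.
\item For $u=k$, we have $s_0\circ k=k$ and
$s_{1+j}\circ k=\Sy\circ k\circ s_j=\suc\,k\circ s_j$.
\item For $u=\R$, we have $s_j\circ\R=\R\circ\suc\,s_j=\suc\,\R\circ s_{1+j}$.
\item For $u=\Sy$, we have $s_0\circ\Sy=s_1$, $s_1\circ\Sy=s_0$ and
\[
s_{2+j}\circ\Sy=\Sy\circ\suc\,\Sy\circ\Sy\circ\suc^2s_j
=\suc\,\Sy\circ\Sy\circ\suc\,\Sy\circ\suc^2s_j=\suc\,\Sy\circ s_{2+j}.
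\]
\end{itemize}
For uniqueness, interpret $\square$ in sets: $0$ is a point, $\suc$ is
$\{0,1\}\times-$, and $k$, $\R$, $\Sy$ insert $k$, delete the first coordinate
and swap the first two. The first coordinate of $k\circ g$ is then the
constant $k$, and that of $\suc\,g\circ s_j$ is the $j$-th projection. These
functions are distinct, so $h$ determines the case and the value of $k$ or
$j$. Finally, $g$ is $\R\circ h$ in the first case and
$\R\circ h\circ s_j^{-1}\circ 0$ in the second.
\end{proof}

\subsection{Slices as Spans}

A map into $1+n$ is \emph{reduced} if it is of the form $k\circ g$ or
$\suc\,g$. Let $Y$ be a presheaf on $\square/(1+n)$. We write $\Y$ for its
category of elements, with objects $(h,y)$, and $\Y^\circ$ for the full
subcategory where $h$ is reduced. The formulas $Y_k(g)=Y(k\circ g)$ and
$Y_*(g)=Y(\suc\,g)$ define presheaves on $\square/n$. Since
$\suc\,g\circ k=k\circ g$, restriction along $k$ gives a span
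$Y_0\leftarrow Y_*\to Y_1$.

\begin{lemma}[Span lemma]\label{lem:span}\leavevmode
\begin{enumerate}
\item A presheaf $P$ on $\Y^\circ$ is the same as dependent presheaves
$P_0,P_1,P_*$ over $Y_0,Y_1,Y_*$ with maps $P_*\to P_k$ over $Y_*\to Y_k$. A
section of $P$ is the same as three sections which commute with these maps.
\item There is a functor $r:\Y\to\Y^\circ$ which is the identity on
$\Y^\circ$. For $g:n'\to n$, the functors $r$ for $Y$ and for
$Y(\suc\,g\circ-)$ commute with $(h,y)\mapsto(\suc\,g\circ h,y)$.
\item If $P$ is a presheaf on $\Y$, every section of $P$ over $\Y^\circ$
extends uniquely to $\Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u$ be a morphism of $\Y^\circ$. If its target lies over $k\circ g$, its
source lies over $k\circ g\circ u$, and these morphisms form $\int Y_k$. If
its target lies over $\suc\,g$, put $u$ in normal form. When
$u=\suc\,v\circ s_j$, the source lies over $\suc\,(g\circ v)\circ s_j$, which
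is reduced only for $j=0$. These morphisms $\suc\,v$ form $\int Y_*$. Each
remaining morphism is uniquely of the form $k\circ v$, with $v$ in $\int Y_k$.
All composites are determined by those in $\int Y_k$ and $\int Y_*$ and by
$\suc\,v\circ k=k\circ v$, and this equation expresses naturality of
$P_*\to P_k$. This proves (1).

By Lemma~\ref{lem:normal} we can write $h=h^\circ\circ s_h$ with $h^\circ$
reduced, where $s_h=\id$ if $h=k\circ g$, and $s_h=s_j$ if
$h=\suc\,g\circ s_j$. Put $r(h,y)=(h^\circ,y\cdot s_h^{-1})$. Then $s_h$ is an
isomorphism $(h,y)\to r(h,y)$, and conjugating by these isomorphisms makes $r$
a functor. Composing $h$ with $\suc\,g$ composes $h^\circ$ with $\suc\,g$ and
leaves $s_h$ unchanged, which gives (2). For (3), the extension of a section
$\varphi$ must be $(h,y)\mapsto\varphi(r(h,y))\cdot s_h$. This is a section by
the definition of $r$ on morphisms.
\end{proof}

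\subsection{Worlds}\label{sec:worlds}

Fix a cubical set $W$. A \emph{world} is an object $(n,w)$ of $\int W$, and
$n$ is its dimension. The morphisms into $(n,w)$ are just the cube maps into
$n$. Put
\[
\suc\,(n,w)=(1+n,\;w\cdot\R).
\]
We have $\R\circ\suc\,h=h\circ\R$, $\R\circ k=\id$ and
$\R\circ\R\circ\Sy=\R\circ\suc\,\R\circ\Sy=\R\circ\R$. Hence $\suc$, $k$, $\R$
and $\Sy$ lift from $\square$ to $\int W$, and satisfy the same equations
there.

The \emph{shift} of a presheaf $X$ on $\int W$ is $X^+=X\circ\suc$. We shift
maps, dependent presheaves and sections in the same way. Restriction along
$k$, $\R$ and $\Sy$ gives maps $X^+\to X$, $X\to X^+$ and $X^{++}\to X^{++}$,
natural in $X$. They satisfy the equations (G2), with the shift in place of
$\forall$. Indeed, the instance of such a map at $X^+$ restricts along
$\suc\,k$, $\suc\,\R$ or $\suc\,\Sy$, so these are the five equations of
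$\square$ read contravariantly.

\section{Nerves}\label{sec:nerves}

\begin{definition}[Weak morphism, nerve]
A \emph{weak morphism over $W$} on a core model sends contexts $\Gamma$ to
presheaves $|\Gamma|$ on $\int W$, substitutions to maps, types to dependent
presheaves and terms to sections. It strictly preserves identities,
composition and substitution. Moreover $|\diamond|$ is terminal, and
$(|\p|,|\q|)$ identifies $|\Gamma\ext A|$ with the presheaf of pairs
$(\gamma,a)$ where $a\in|A|\gamma$.

A weak morphism on a global model is a \emph{nerve} if $|\forall X|=|X|^+$ for
all contexts, substitutions, types and terms $X$, and $|k_\Gamma|$,
$|\R_\Gamma|$, $|\Sy_\Gamma|$ are restriction along $k$, $\R$, $\Sy$.
\end{definition}

\subsection{The Nerve of a Global Model}

\begin{problem}\label{prob:globalnerve}
For a global model $M$, construct a nerve over the one-point cubical set $1$.
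\end{problem}
\begin{proof}[Construction]
The opposite of the category of functors $M\to\Set$ has the object
$\Sub\,\diamond\,-$ and the endofunctor $F\mapsto F\circ\forall$. By (G2), the
transformations $Fk$, $F\R$ and $F\Sy$ satisfy the equations of $\square$. As
$\square$ is free, we get cubical sets
\[
|\Gamma|(n)=\Sub\,\diamond\,(\forall^n\Gamma),
\]
functorial in $\Gamma$. By construction $|\forall\Gamma|=|\Gamma|^+$,
$|\forall\sigma|=|\sigma|^+$, and $k$, $\R$, $\Sy$ become restrictions.

For $\gamma\in|\Gamma|(n)$, put
$|A|\gamma=\Tm\,\diamond\,((\forall^nA)[\gamma])$ and
$|t|\gamma=(\forall^nt)[\gamma]$. Since $\forall^n$ preserves context
extension, $|A|\gamma$ is the fibre of $|\p|:|\Gamma\ext A|\to|\Gamma|$ over
$\gamma$, and it inherits the restrictions and the equation
$|\forall A|=|A|^+$. Naturality of $|(\id,t)|$ shows that $|t|$ is a section,
and clearly $|\forall t|=|t|^+$. Substitution is preserved on elements because
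$\forall^n$ preserves it, and on restrictions by naturality of $|\sigma\up|$.
\end{proof}

\subsection{The Nerves of a Local Model}

Let $L$ be a local model and $\Gamma$ a context. Then $G=\K\,\Gamma$ is a
context of the global model $\Std(\diamond)$, and $\q:\diamond\ext G\to\Gamma$
is an isomorphism. Through it, the types and terms over $\Gamma$ become the
types and terms over $G$ in $\Std(\diamond)$, and $\Gamma\ext\Theta$ becomes
$\Sigma\,G\,\Theta$. So the nerve of $\Std(\diamond)$ gives a weak morphism
$|-|$ on $L$, over $1$.

Now let $W$ be a cubical set with a map $w\mapsto\gamma_w$ to $|\Gamma|$. For
a context $\Theta$ of $\Std(\Gamma)$ and a type, term or substitution $X$ over
$\Theta$, define at the world $(n,w)$
\[
|\Theta|_W=|\Theta|\gamma_w,\qquad |X|_W\,\theta=|X|(\gamma_w,\theta).
\]
This is a weak morphism over $W$ on $\Std(\Gamma)$, because
$\Gamma\ext\top\cong\Gamma$ and
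$\Gamma\ext\Sigma\,\Theta\,B\cong\Gamma\ext\Theta\ext B$.

\begin{lemma}\label{lem:localnerve}
The weak morphism $|-|_W$ is a nerve.
\end{lemma}
\begin{proof}
We may take $\Gamma$ to be the one-variable context $\gamma:G$. Write
$\hat\Theta$ for $\Theta$ seen as a type over $G$ in $\Std(\diamond)$, and
$\hat X$ for $X$ seen as a type or term over $\Sigma\,G\,\hat\Theta$. We can
weaken these closed data to $\Std(\Gamma)$, and weakening preserves $\forall$,
$k$, $\R$ and $\Sy$. In $\Std(\Gamma)$ the variable $\gamma$ is a substitution
$\top\to G$, and
\[
\K\,\Theta=\hat\Theta[\gamma\circ\epsilon],\qquad X=\hat X[\iota],\qquad
\text{where }\iota=(\gamma\circ\epsilon,\id):\Theta\to\Sigma\,G\,\hat\Theta.
\]
For any substitution $g$ out of $\top$, naturality of $\R$ gives
$\forall g=\R\circ g$. By (G1), $\forall\iota$ is therefore
$\theta\mapsto(\R\gamma,\theta)$, and $\forall\forall\iota$ is
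$\theta\mapsto(\R\R\gamma,\theta)$. As $\forall$ preserves $\K$ and
substitution, and $k$, $\R$, $\Sy$ are natural along $\iota$, we obtain
\begin{gather*}
\forall\Theta=(\forall\hat\Theta)(\R\gamma),\qquad
(\forall X)(\theta)=(\forall\hat X)(\R\gamma,\theta),\\
(\gamma,k\theta)=k(\R\gamma,\theta),\qquad
(\R\gamma,\R\theta)=\R(\gamma,\theta),\qquad
(\R\R\gamma,\Sy\theta)=\Sy(\R\R\gamma,\theta).
\end{gather*}
The operations on the right are those of $\Std(\diamond)$, which $|-|$ turns
into shift and restriction. In particular it turns $\R\gamma$ into
$\gamma_w\cdot\R=\gamma_{w\cdot\R}$, the environment at $\suc\,(n,w)$, and
$\R\R\gamma$ into the environment at $\suc^2(n,w)$. So the first line gives
$|\forall\Theta|_W=|\Theta|_W^+$ and $|\forall X|_W=|X|_W^+$. The second line
says that $k$, $\R$ and $\Sy$ act by restriction.
\end{proof}

\section{The logical predicate}\label{sec:predicate}

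\subsection{The Core Theory}

\begin{problem}\label{prob:core}
Given a weak morphism over $W$ on a core model $M$, construct a displayed core
model over $M$.
\end{problem}
\begin{proof}[Construction]
A displayed context $\Gamma\bu$ is a dependent presheaf over $|\Gamma|$. We
write $\wt\Gamma$ for the presheaf of pairs $x=(\gamma,\gamma\bu)$, and let
$|\sigma|$, $|A|$ and $|t|$ act on $x$ through $\gamma$. A displayed type
$A\bu$ is a dependent presheaf over the pairs $(x,a)$ with $a\in|A|x$. We
write $\wt A\,x$ for the set of pairs $\tilde a=(a,a\bu)$ with
$a\bu\in A\bu(x,a)$. Displayed terms and substitutions are sections
\[
t\bu x\in A\bu(x,|t|x),\qquad \sigma\bu y\in\Gamma\bu(|\sigma|y).
\]
Thus $\sigma\bu$ is a map $\wt\sigma:\wt\Delta\to\wt\Gamma$ over $|\sigma|$,
and composition and substitution are precomposition with $\wt\sigma$.

We read elements of $|\K\,\Theta|$ as elements of $|\Theta|$ through $|\q|$,
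and elements of $|\Sigma\,A\,B|$ as pairs through the projections. The
following clauses are \emph{pointwise}: they involve a single world, and
restriction is componentwise.
\begin{align*}
\diamond\bu(\gamma)&=\{*\},&
(\Gamma\bu\ext A\bu)(\gamma,a)&=\textstyle\sum_{\gamma\bu\in\Gamma\bu(\gamma)}A\bu((\gamma,\gamma\bu),a),\\
\top\bu(x,z)&=\{*\},&
(\Sigma\bu A\bu B\bu)(x,(a,b))&=\textstyle\sum_{a\bu\in A\bu(x,a)}B\bu((x,a,a\bu),b),\\
(\K\bu\Theta\bu)(x,\theta)&=\Theta\bu(\theta),&
(\Eq\bu u\bu v\bu)(x,z)&=\{*\mid u\bu x=v\bu x\},\\
&&\Bool\bu(x,b)&=\{\beta\in\{\true,\false\}\mid b=|\beta|x\}.
\end{align*}
In the clause for $\Eq$, the existence of $z$ implies $|u|x=|v|x$ by
reflection. In the clause for $\Bool$, the values of $\beta$ are two distinct
tags. Pairing, projections and reflexivity are those of sets, and $\true\bu$
and $\false\bu$ return their tags. The displayed term for $\ite\,t\,u\,v$
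returns $u\bu x$ or $v\bu x$ according to the tag $t\bu x$. This is well
typed, since $|t|x=|\true|x$ implies $|\ite\,t\,u\,v|x=|u|x$, and likewise for
$\false$. The equations for these operations hold at each world because they
hold for sets. In particular, $\Sub\bu$ and $\Tm\bu$ at $\K\bu\Theta\bu$ are
the sections of the same presheaf, and $\K\bu$ turns the clauses for
$\diamond$ and $\ext$ into those for $\top$ and $\Sigma$.

For $z\in|\Pi\,A\,B|x$ put $z\at a=|\app\,\q|(x,z,a)$, and for $z\in|\U|x$ put
$\El\,z=|\El\,\q|(x,z)$. These commute with restriction and substitution, and
$|t|x\at a=|\app\,t|(x,a)$ and $\El\,(|u|x)=|\El\,u|x$. Let $x$ have dimension
$n$, and let $h$ range over $\square/n$.
\begin{itemize}
\item $(\Pi\bu A\bu B\bu)(x,z)$ is the set of \emph{sections} of the presheaf
\[
(h,\tilde a)\mapsto B\bu\big((x\cdot h,\tilde a),\,(z\cdot h)\at a\big)
\]
on the category of elements of $h\mapsto\wt A(x\cdot h)$.
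\item $\U\bu(x,z)$ is the set of \emph{presheaves} on the category of elements
of $h\mapsto\El\,(z\cdot h)$.
\end{itemize}
In both cases restriction along $g$ is precomposition with $h\mapsto g\circ h$.
The term formers are
\begin{align*}
(\lam\bu t\bu)\,x\,(h,\tilde a)&=t\bu(x\cdot h,\tilde a),&
(\app\bu t\bu)(x,\tilde a)&=t\bu x\,(\id,\tilde a),\\
(\code\bu A\bu)\,x\,(h,a)&=A\bu(x\cdot h,a),&
(\El\bu u\bu)(x,a)&=u\bu x\,(\id,a),
\end{align*}
where the second line also acts on morphisms. The two operations in each line
are inverse, because naturality of a displayed term gives
$t\bu x\,(h,-)=t\bu(x\cdot h)\,(\id,-)$. Every clause depends only on the
values of its arguments at restrictions of $x$, so it is stable under
substitution.
\end{proof}

\subsection{The Parametricity Operations}

\begin{problem}\label{prob:param}
If $M$ is a global model and the weak morphism is a nerve, extend the
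displayed model of Problem~\ref{prob:core} to a displayed global model.
\end{problem}
\begin{proof}[Construction]
(G1) For all four sorts put $\forall\bu X\bu=(X\bu)^+$. This lies over
$\forall X$ because $|\forall X|=|X|^+$. The shift only changes the world at
which we evaluate, and $\forall$ preserves the syntactic operations that occur
in the pointwise clauses. So $\forall\bu$ strictly preserves all the pointwise
structure, which is what (G1) asks for.

\medskip\noindent
(G2) The presheaf of pairs for $\forall\bu\Gamma\bu$ is $\wt\Gamma^+$. Let
$k\bu$, $\R\bu$ and $\Sy\bu$ be restriction in $\wt\Gamma$ along $k$, $\R$ and
$\Sy$. They lie over $|k_\Gamma|$, $|\R_\Gamma|$ and $|\Sy_\Gamma|$ since
$|-|$ is a nerve. Naturality and the five equations hold by
Section~\ref{sec:worlds}. Note that $|k_A|$ and $k\bu_A$ are also restriction
along $k$.

\medskip\noindent
(G3) Fix $\sigma\bu$ and a term $f:\Tm\,\Delta\,(\forall(\Pi\,A\,B)[\sigma])$.
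We show that taking components is a bijection from the displayed terms over
$f$ to the compatible displayed triples over $(f_0,f_1,f_*)$.

Let $y\in\wt\Delta$ have dimension $n$. Then $x=\wt\sigma y$ and $z=|f|y$ are
elements of $\wt\Gamma$ and $|\Pi\,A\,B|$ of dimension $1+n$. The value
$f\bu y$ of a displayed term is a section over $\Y$, where
$Y(h)=\wt A(x\cdot h)$. Its components satisfy
\begin{equation}\label{eq:components}
f\bu y\,(k\circ g,\tilde a)=(\app\bu f\bu_k)(y\cdot g,\tilde a),\qquad
f\bu y\,(\suc\,g,\tilde a)=(\app\bu f\bu_*)(y\cdot g,\tilde a).
\end{equation}
For $g=\id$ this is their definition, and the general case follows from
$f\bu(y\cdot g)=f\bu y\cdot\suc\,g$. So the components record exactly the
restrictions of the sections $f\bu y$ to $\Y^\circ$. Compatibility says that
the right-hand sides commute with restriction along $k$, which is the
condition in Lemma~\ref{lem:span}(1).

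Conversely, given a compatible displayed triple, read \eqref{eq:components} as
a definition. It is well typed because
\[
(z\cdot k\cdot g)\at a=|\app\,f_k|(y\cdot g,a),\qquad
(z\cdot\suc\,g)\at a=|\app\,f_*|(y\cdot g,a).
\]
By Lemma~\ref{lem:span}(1) it defines a section over $\Y^\circ$, and by (3)
this extends uniquely to a section $f\bu y$ over $\Y$. The sections
$f\bu(y\cdot g)$ and $f\bu y\cdot\suc\,g$ agree on reduced maps, so they are
equal. Thus $f\bu$ is a displayed term, and it is the only one with the given
components.

We define $\mkpi\bu$ as the inverse of this bijection, for $f$ the term given
by $\mkpi$ in $M$. It is stable under substitution because taking components
is.

\medskip\noindent
(G4) Let $(A\bu_0,A\bu_1,A\bu_*,t\bu_0,t\bu_1)$ be a displayed span, and let
$u$ be $\unspan$ of the underlying span. Let $x\in\wt\Gamma$ have dimension
$n$. Then $z=|u|x$ is an element of $|\U|$ of dimension $1+n$, and we have to
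give a presheaf on $\Y$, where $Y(h)=\El\,(z\cdot h)$.

Apply the nerve to the equations (G4) of $M$. We find that
\[
Y_k(g)=|A_k|(x\cdot g),\qquad Y_*(g)=|A_*|(x\cdot g)
\]
as presheaves on $\square/n$, and that the map $Y_*\to Y_k$ is $|t_k|$. The
displayed span at the elements $x\cdot g$ lies over this span. By
Lemma~\ref{lem:span}(1) it is a presheaf $P_x$ on $\Y^\circ$, with
\[
P_x(k\circ g,a)=A\bu_k(x\cdot g,a),\qquad P_x(\suc\,g,a)=A\bu_*(x\cdot g,a),
\]
on which $k$ acts by $t\bu_k$. Define
\[
\unspan\bu\,x=P_x\circ r .
\]
We have $P_{x\cdot g}(h,a)=P_x(\suc\,g\circ h,a)$, on objects and on
morphisms, so this is natural in $x$ by Lemma~\ref{lem:span}(2). It is stable
under substitution, since $P_x$ depends only on the values of the span at
restrictions of $x$.

It remains to compute the span of $\unspan\bu$. By the definitions of $\El\bu$
and $k\bu$, its three types at $(x,a)$ are the values of $P_x\circ r$ at
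$(k,a)$ and at $(\id,a)$. Their restrictions along $v$ are the actions of $v$
and of $\suc\,v$ respectively, and its two terms are the actions of $k$. These
objects and morphisms lie in $\Y^\circ$, where $r$ is the identity. So we get
back $A\bu_k$, $A\bu_*$ and $t\bu_k$.
\end{proof}

\subsection{Canonicity}

\begin{theorem}[Canonicity]\label{thm:main}
In both the global and the local syntax, every $t:\Tm\,\diamond\,\Bool$ is
equal to exactly one of $\true$ and $\false$.
\end{theorem}
\begin{proof}
Problems~\ref{prob:globalnerve}, \ref{prob:core} and \ref{prob:param}, with
$W=1$, give a displayed global model over the global syntax.

For the local syntax $L$, apply Problem~\ref{prob:core} to the weak morphism
$|-|$ on $L$ from Section~\ref{sec:nerves}. This gives a displayed core model
$L\bu$. Fix a displayed context $\Gamma\bu$, and take $W=\wt\Gamma$ with its
projection to $|\Gamma|$. A displayed type of $L\bu$ over $\Gamma\bu$ and
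$\Theta$ is a dependent presheaf over the pairs $(w,\theta)$. This is the same
as a dependent presheaf over $|\Theta|_W$, that is, a displayed context for
$|-|_W$. The other three sorts correspond in the same way, by rebracketing
arguments. Under this correspondence $\top\bu$, $\Sigma\bu$ and weakening are
the clauses for $\diamond$, $\ext$ and $\K$, and every type and term former is
given by the same clause on both sides. So the standard model of $L\bu$ at
$\Gamma\bu$ is the result of Problem~\ref{prob:core} for $\Std(\Gamma)$ and
$|-|_W$. By Lemma~\ref{lem:localnerve} and Problem~\ref{prob:param}, it
carries the displayed structure (G1)--(G4).

A displayed substitution $\sigma\bu$ acts on these models by precomposition
with the functor $\int\wt\Delta\to\int\wt\Gamma$ induced by $\wt\sigma$. This
functor commutes with $\suc$ and is the identity on cube maps. The
constructions in Problem~\ref{prob:param} refer to worlds only through $\suc$
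and cube maps, so they are preserved. Hence $L\bu$ is a displayed local model.

In either case the displayed model has a section, by initiality. Evaluate the
displayed term $t\bu$ at the unique element $x$ of $\wt\diamond$ of dimension
$0$. We get a tag $\beta$ with $|t|x=|\beta|x$. In the global case $|t|x$ is
$t$ itself, and in the local case it is $t$ weakened to $\diamond\ext\top$.
Therefore $t=\beta$. Finally, $\true\neq\false$, because the section assigns
different tags to these two terms.
\end{proof}

\section{Future work}

Normalisation for a version of the theory without equality reflection is
conjectured in \cite{ACKS}, and we have not addressed it. The argument above
uses only that the morphisms into a world are cube maps. It would be
interesting to see whether it adapts to worlds that also carry a context of
free variables, as a normalisation proof would require.

\begin{thebibliography}{99}

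\bibitem{ACKS}
T.~Altenkirch, Y.~Chamoun, A.~Kaposi and M.~Shulman.
Internal parametricity, without an interval.
\emph{Proc. ACM Program. Lang.} 8 (POPL), Article 78, 2024. arXiv:2307.06448.

\bibitem{BCM}
J.-P.~Bernardy, T.~Coquand and G.~Moulin.
A presheaf model of parametric type theory.
\emph{Electron. Notes Theor. Comput. Sci.} 319, 2015.

\bibitem{BJP}
J.-P.~Bernardy, P.~Jansson and R.~Paterson.
Parametricity and dependent types. In \emph{ICFP 2010}.

\bibitem{BCH}
M.~Bezem, T.~Coquand and S.~Huber.
A model of type theory in cubical sets. In \emph{TYPES 2013}, LIPIcs 26, 2014.

\bibitem{BKS}
R.~Bocquet, A.~Kaposi and C.~Sattler.
For the metatheory of type theory, internal sconing is enough.
In \emph{FSCD 2023}. arXiv:2302.05190.

\bibitem{Car}
J.~Cartmell.
Generalised algebraic theories and contextual categories.
\emph{Ann. Pure Appl. Logic} 32, 1986.

\bibitem{CH}
E.~Cavallo and R.~Harper.
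Internal parametricity for cubical type theory.
\emph{Log. Methods Comput. Sci.} 17(4), 2021.

\bibitem{Coq}
T.~Coquand.
Canonicity and normalization for dependent type theory.
\emph{Theor. Comput. Sci.} 777, 2019. arXiv:1810.09367.

\bibitem{CHS}
T.~Coquand, S.~Huber and C.~Sattler.
Canonicity and homotopy canonicity for cubical type theory.
\emph{Log. Methods Comput. Sci.} 18(1), 2022.

\bibitem{HS}
M.~Hofmann and T.~Streicher.
Lifting Grothendieck universes. Unpublished note, 1997.

\bibitem{KHS}
A.~Kaposi, S.~Huber and C.~Sattler.
Gluing for type theory. In \emph{FSCD 2019}, LIPIcs 131, 25:1--25:19.

\bibitem{ND}
A.~Nuyts and D.~Devriese.
Transpension: the right adjoint to the Pi-type.
\emph{Log. Methods Comput. Sci.} 20(2), 2024. arXiv:2008.08533.

\bibitem{Rey}
J.~C.~Reynolds.
Types, abstraction and parametric polymorphism.
In \emph{Information Processing 83}, 1983.

\end{thebibliography}

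\end{document}
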